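# Exact Relaxation Phase Diagram of the Sachdev-Ye-Kitaev Model in a Pseudogapped Bath

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Sachdev-Ye-Kitaev (SYK) model coupled to a bath with density of states $|\omega|^\nu$ was recently reported to have three dynamical phases. We determine the late-time behavior of its large-$N$ Schwinger-Dyson equations rigorously, for all couplings and every nonzero temperature, and obtain a different phase diagram. The spectral function never diverges. Correlations decay as $A\,t^{-1-\nu}$, with an exact amplitude, unless $\nu$ is an even integer, in which case they decay exponentially. At infinite temperature, we also show that the exponential pre-relaxation window is only logarithmically long, and we derive the scaling limits at strong dissipation, which change character at $\nu=2/3$ and $\nu=1$.

---

A chaotic system in contact with an environment can lose memory through its own interactions or through the bath. The SYK model [1,2] allows the two mechanisms to be compared at strong coupling. Both the isolated model at infinite temperature [3] and its Lindbladian versions [4–6] are found to relax exponentially. Structured reservoirs, on the other hand, produce algebraic tails in Brownian motion [7] and in free fermionic and bosonic systems [8].

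Almeida, Ribeiro, Haque, and Sá [9] brought these settings together by coupling the SYK model to a pseudogapped bath. From numerical solutions and low-frequency expansions, they proposed three phases:

- for $\nu<\nu_c(\mu)$, with $\mu$ the dissipation strength, a divergent spectral function and power-law decay;
- for $\nu_c(\mu)<\nu<2$, a crossover from exponential decay to $t^{-1-\nu}$;
- for $\nu>2$, exponential decay.

Power-law decay has since been observed numerically for other memory kernels [10]. For a *linear* equation with a prescribed kernel, it is classical that the solution inherits the tail of the kernel [11,12]. In the SYK model, however, the kernel depends on the solution. One must first decide whether the spectral function is bounded and whether the interactions generate a tail of their own.

In this Letter, we settle both questions without an ansatz or a small parameter. We confirm the exponent $1+\nu$ of Ref. [9] and compute the amplitude, but find that neither of the two proposed phase boundaries exists (Table I). We then derive the crossovers that take their place. Our starting point is the large-$N$ equations of Ref. [9], and all proofs are given in the Supplemental Material (SM).

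| Pseudogap exponent | Ref. [9] | This work |
|---|---|---|
| $0<\nu<\nu_c(\mu)$ | divergent spectral function, power law | bounded spectral function, $A\,t^{-1-\nu}$ |
| $\nu_c(\mu)<\nu<2$ | exponential, then $t^{-1-\nu}$ | $A\,t^{-1-\nu}$ |
| $\nu>2$, not even | exponential | $A\,t^{-1-\nu}$ |
| $\nu=2,4,6,\dots$ | exponential for $\nu>2$ | exponential |

*Table I. Late-time relaxation. The amplitude $A$ is given by Eq. (6).*

The system consists of $N$ Majorana fermions with random quartic couplings of strength $J$. Each fermion couples linearly to a bath at inverse temperature $\beta$, with density of states

$$D(\omega)=\big(1-e^{-\omega^2/\Lambda^2}\big)^{\nu/2}.\tag{1}$$

A steady state is described by an even spectral function $\rho^-$, normalized to one, and an odd fluctuation function $\rho^+$. We write $\rho^{>}=\rho^-+\rho^+$ and $\rho^<(\omega)=\rho^>(-\omega)$, and similarly for the self-energy $\sigma$. The retarded Green's function is

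$$a(t)\equiv iG^R(t)=\int d\omega\,\rho^-(\omega)\cos\omega t,\qquad t>0,$$

and $\hat a(p)$ denotes its Laplace transform. With $\lambda=J^2/4$, the Schwinger-Dyson equations of Ref. [9] read

$$\sigma^>=\lambda\,\rho^>*\rho^>*\rho^>+\frac{\mu}{\pi}\Big(1+\tanh\frac{\beta\omega}{2}\Big)D,\tag{2}$$

$$\hat a(p)=\frac1{p+\Sigma(p)},\qquad \Sigma(p)=\int d\omega\,\frac{p\,\sigma^-(\omega)}{p^2+\omega^2},\tag{3}$$

$$\rho^>(\omega)=|\hat a(i\omega)|^2\,\sigma^>(\omega).\tag{4}$$

So as not to exclude divergences or $\delta$-peaks in advance, we allow $\rho^>$ to be any probability measure. Equation (3) is imposed for $\operatorname{Re}p>0$, and Eq. (4) only on the absolutely continuous parts, almost everywhere.

**Result 1.** *Let $J,\mu,\Lambda,\nu>0$ and $0\le\beta<\infty$. Equations (2)–(4) have exactly one solution. It satisfies $\rho^+=\tanh(\beta\omega/2)\rho^-$, and $\rho^-$ is bounded, continuous, and strictly positive. If $\nu$ is not an even integer, then as $t\to\infty$*

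$$iG^R(t)=\frac{A}{t^{1+\nu}}\,[1+o(1)],\tag{5}$$

$$A=2\pi\,\Gamma(1+\nu)\sin\Big(\frac{\pi\nu}{2}\Big)\frac{\mu}{\Lambda^{\nu}}\,\rho^-(0)^2\neq0.\tag{6}$$

*If $\nu$ is an even integer, then $|G^R(t)|\le Ce^{-\gamma t}$ for some $C,\gamma>0$.*

The divergent phase is absent because the triple convolution in Eq. (2) is strictly positive at $\omega=0$. Interactions therefore fill the pseudogap, and $\rho^-(0)=1/[\pi^2\sigma^-(0)]$ is finite. The boundary $\nu_c(\mu)$ was located in Ref. [9] by the criterion $1/\rho^-(0^+)<0.02$, which selects a sublevel set of a strictly positive function.

The boundary at $\nu=2$ came from comparing the terms $|\omega|^\nu$ and $\omega^2$ in $\rho^-$. An analytic term, however large, contributes nothing to an algebraic tail, so the tail survives for $\nu>2$. Its sign changes at every even integer. Temperature and interactions enter Eq. (6) only through $\rho^-(0)$.

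We next ask how long the tail stays hidden when its amplitude is small. Consider either of two limits, with all other parameters fixed:

- $\eta=\mu\to0$, with $\nu$ not even;
- $\eta=|\nu-\nu_0|\to0$, with $\nu_0\in\{2,4,\dots\}$.

In both cases $|A|$ is of order $\eta$, and the solution $a_0$ at $\eta=0$ decays exponentially. Let $\Delta=-\limsup_{t\to\infty}t^{-1}\ln|a_0(t)|>0$ be its decay rate. Let $t_*$ be the last time at which $iG^R(t)$ differs from $At^{-1-\nu}$ by at least half of $|A|t^{-1-\nu}$.

**Result 2.** *At $\beta=0$, uniformly for small $\eta>0$ and $t\ge1$,*

$$iG^R(t)=a_0(t)+\frac{A}{t^{1+\nu}}\big[1+O(\eta+t^{-1})\big].\tag{7}$$

*Consequently,*

$$\limsup_{\eta\to0}\frac{t_*}{\ln(1/\eta)}=\frac1\Delta .\tag{8}$$

Equation (7) justifies adding an exponentially decaying term and a power law, as was done in the fits of Ref. [9]. Equation (8) replaces the estimate $t_*\sim(\text{const})^{1/(2-\nu)}$ made there. The pre-relaxation window grows only as $\ln(1/|\nu-2|)$, and it does so on both sides of $\nu=2$.

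Finally, we turn to strong dissipation, by which we mean $J\to0$ at fixed $\mu$ and $\Lambda$. Let $B(p)$ denote $p+\Sigma(p)$ at $J=0$, and define

$$\kappa=\frac{\mu\Lambda^{-\nu}}{\cos(\pi\nu/2)}\quad(\nu<1),\qquad \frac1Z=1+\frac\mu\pi\int d\omega\,\frac{D(\omega)}{\omega^2}\quad(\nu>1).\tag{9}$$

For $\nu<2/3$, we also need $I=\int_0^\infty a_{\rm f}^3\,dt$, where $a_{\rm f}$ is the Green's function at $J=0$. This integral is finite and positive.

**Result 3.** *At $\beta=0$ and for $\nu\ne2/3$, there is a time scale $\tau(J)$, given in Table II, such that*

$$B(1/\tau)\,\hat a(p/\tau)\longrightarrow\Phi_\nu(p)\qquad(J\to0),\tag{10}$$

*uniformly on compact subsets of $\operatorname{Re}p\geq0$. For $\nu<2/3$, $\Phi_\nu(p)=1/(1+p^\nu)$. For $\nu>2/3$, $\Phi_\nu=\hat f$, where $f\in L^3(0,\infty)$ depends only on $\alpha=\min(\nu,1)$ and solves*

$$1/\hat f(p)=p^\alpha+\widehat{f^3}(p).\tag{11}$$

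*In all cases $0<\Phi_\nu(0)<\infty$.*

| Range | $\tau$ | $1/\rho^-(0)$ | Scaling form |
|---|---|---|---|
| $\nu<2/3$ | $\simeq[4\kappa/(IJ^2)]^{1/\nu}$ | $\simeq\pi IJ^2/4$ | Cole-Cole [13] |
| $2/3<\nu<1$ | $\simeq(2\kappa^2/J)^{1/(2\nu-1)}$ | $\propto J^{\nu/(2\nu-1)}$ | fractional SYK, Eq. (11) |
| $\nu=1$ | $\propto J^{-1}\ln^2(1/J)$ | $\propto J/\ln(1/J)$ | isolated SYK |
| $\nu>1$ | $\simeq2/(Z^2J)$ | $\propto ZJ$ | isolated SYK |

*Table II. Leading behavior as $J\to0$ at $\beta=0$.*

For $\nu<1$, the large-$p$ behavior $\Phi_\nu\simeq p^{-\nu}$ reproduces the law $\rho^-\simeq\cos^2(\pi\nu/2)|\omega/\Lambda|^{-\nu}/(\pi\mu)$ of Ref. [9]. That law is thus the flank of a finite peak of width $1/\tau$. The peak narrows very quickly at small $\nu$, so it can easily resemble a divergence.

Below $\nu=2/3$, interactions act on the scale $\tau$ only as a constant decay rate. Above it, their full time dependence survives. For $\nu>1$, a fraction $Z$ of the spectral weight relaxes like an isolated SYK model with the renormalized coupling $Z^2J$.

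In summary, the pseudogapped SYK model has a single algebraic phase at every nonzero temperature, interrupted only by the lines $\nu=2,4,\dots$. The competition between chaos and dissipation fixes the amplitude of the tail and the time at which it appears. We have not treated zero temperature, the marginal scaling at $\nu=2/3$, or finite-$N$ corrections. Extending Results 2 and 3 to $\beta>0$ also remains open.

---

# Supplemental Material

Throughout, $C$ and $c$ are positive constants that may depend on the parameters held fixed. Hats denote Laplace transforms. Convolutions in time run over $[0,t]$, and convolutions in frequency over $\mathbb R$.

For $p=y+i\omega$, we have $\operatorname{Re}\hat a=\pi P_y*\rho^-$ and $\operatorname{Re}\Sigma=\pi P_y*\sigma^-$, where $P_y$ is the Poisson kernel. We use the following standard facts about such functions with positive real part. Their boundary values are finite and nonzero almost everywhere (a.e.). The real part of the boundary value is $\pi$ times the absolutely continuous density. The measure has no singular part where the function is locally bounded.

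We also use the Hausdorff-Young inequality, by which the Fourier transform maps $L^{3/2}$ boundedly into $L^3$, and the following theorem [14].

*Paley-Wiener theorem for resolvents.* If $s\in L^1(0,\infty)$ and $p+\mu+\hat s(p)\ne0$ for $\operatorname{Re}p\ge0$, then the solution of $a'=-\mu a-s*a$, $a(0)=1$, is in $L^1(0,\infty)$.

## SI. Memory kernel of the bath

In this appendix, we find the asymptotics of the bath kernel. The bath contributes $\mu+\mu\hat k(p)$ to $\Sigma$, where

$$k(t)=\frac2\pi\operatorname{Re}\int_0^\infty d\omega\,[D(\omega)-1]e^{i\omega t}.$$

The nonzero roots of $1-e^{-\omega^2/\Lambda^2}$ have $|\operatorname{Im}\omega|\ge\sqrt\pi\Lambda$. We may therefore deform the contour to $0\to i\Lambda\to i\Lambda+\infty$. On the vertical segment, $D(iy)=e^{i\pi\nu/2}(e^{y^2/\Lambda^2}-1)^{\nu/2}$, so

$$k(t)=-\frac2\pi\sin\frac{\pi\nu}2\int_0^\Lambda dy\,(e^{y^2/\Lambda^2}-1)^{\nu/2}e^{-yt}+\ell_\nu(t).\tag{S1}$$

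The horizontal piece obeys $|\ell_\nu|+|\partial_\nu\ell_\nu|\le Ce^{-\Lambda t}$, locally uniformly in $\nu$. Hence $k$ is bounded and integrable, and it decays exponentially for even $\nu$. In general,

$$\mu k(t)=-\frac{h}{t^{1+\nu}}\,[1+O(t^{-2})]+O(\mu e^{-\Lambda t}),\qquad h=\frac{2\mu}{\pi\Lambda^\nu}\Gamma(1+\nu)\sin\frac{\pi\nu}2.\tag{S2}$$

Since $1+\hat k(0)=D(0)=0$, we have $B(p)=p-\mu\int_0^\infty(1-e^{-pt})k(t)\,dt$. Inserting Eq. (S2) gives, as $p\to0$ in $\operatorname{Re}p\ge0$,

$$B(p)\simeq\begin{cases}\kappa p^\nu,&\nu<1,\\ (2\mu/\pi\Lambda)\,p\ln(1/p),&\nu=1,\\ p/Z,&\nu>1.\end{cases}\tag{S3}$$

For $\nu<1$ we used $\int_0^\infty(1-e^{-pt})t^{-1-\nu}dt=\Gamma(1-\nu)p^\nu/\nu$. For $\nu>1$, the coefficient follows from Eq. (3) at real $p$. In addition, $B(p)=p+O(1)$ at infinity, $\operatorname{Re}B(i\omega)=\mu D(\omega)$, and $\operatorname{Re}B(p)>0$ for $p\neq0$.

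## SII. Steady state of the Schwinger-Dyson equations

In this appendix, we prove the statements of Result 1 that do not concern late times.

### 1. Existence

Let $\mathcal K$ be the set of even probability measures satisfying

$$\int\frac{\omega^2}{p^2+\omega^2}\,\rho(d\omega)\le\frac\mu p+\frac\lambda{p^2}\qquad\text{for all }p>0.\tag{S4}$$

This set is nonempty, convex, tight, and weakly closed, hence weakly compact.

Given $\rho\in\mathcal K$, put $\rho^>=[1+\tanh(\beta\omega/2)]\rho$ and compute $\Sigma$ from Eqs. (2) and (3). For $p>0$ we have $0<\Sigma(p)\le\mu+\lambda/p$. The function $1/(p+\Sigma)$ has positive real part, is real for $p>0$, and behaves as $1/p$ when $p\to+\infty$. It is therefore the transform of an even probability measure $\rho'$. For $\rho'$, the left side of Eq. (S4) equals $\Sigma/(p+\Sigma)\le\Sigma/p$, so $\rho'\in\mathcal K$.

The map $\rho\mapsto\rho'$ is weakly continuous, and the Schauder-Tychonoff theorem gives a fixed point. Convolution preserves the relation $\rho^<=e^{-\beta\omega}\rho^>$, so $\sigma^>=[1+\tanh(\beta\omega/2)]\sigma^-$. Equation (4) then follows from the real part of Eq. (3).

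### 2. Boundedness

Take any solution with $\mu>0$. The bath term in Eq. (2) is positive for $\omega\neq0$. By Eq. (4), the absolutely continuous density $\rho^>_{\rm ac}$ is then positive a.e.

Set $r=\min(\rho^>_{\rm ac},1)$. Since $r\in L^1\cap L^\infty$, the function $r*r*r$ is continuous, and it is strictly positive everywhere. Moreover, $\sigma^>\ge\lambda\,r*r*r$. Together with $D\to1$ at infinity, this yields

$$\sigma^-\ge c,\qquad\operatorname{Re}\Sigma\ge\pi c,\qquad|\hat a|\le1/(\pi c).\tag{S5}$$

Thus $\rho^-$ has a bounded density, and so does $\rho^>\le2\rho^-$.

It follows that $g(t)=\int\rho^>e^{-i\omega t}d\omega$ lies in $L^2\cap L^\infty$, so $g^3\in L^1$. Equation (3) now becomes

$$a'=-\mu a-s*a,\qquad a(0)=1,\qquad s=\lambda\operatorname{Re}g^3+\mu k\in L^1,\tag{S6}$$

with $\Sigma=\mu+\hat s$. By Eq. (S5) and the Paley-Wiener theorem, $a\in L^1$. Since $|a|\le1$, Eq. (S6) also shows that $a$ is Lipschitz. Finally, $\rho^-=\sigma^-/|i\omega+\Sigma(i\omega)|^2$ is continuous, positive, and at most $C/(1+\omega^2)$, and $\hat a(0)=\pi\rho^-(0)$.

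### 3. Fluctuation-dissipation relation

We use Boltzmann's entropy-production argument. Define

$$\phi=\ln(\rho^>/\rho^<)-\beta\omega=\ln(\sigma^>/\sigma^<)-\beta\omega .$$

Because $ce^{-\beta|\omega|}\le\sigma^\gtrless\le C$, we have $|\phi|\le C(1+|\omega|)$. Hence $\phi\rho^\gtrless$ is bounded.

Split $\sigma=\sigma_J+\sigma_b$ into the two terms of Eq. (2), and let $\mathcal C_x=\rho^>\sigma_x^<-\rho^<\sigma_x^>$ for $x=J,b$. Equation (4) gives $\mathcal C_J+\mathcal C_b=0$. As $\sigma_J^\gtrless\in L^1$, the following integral converges absolutely and may be symmetrized:

$$\int\phi\,\mathcal C_J\,d\omega=\frac\lambda4\int d^4\omega\;\delta\Big(\sum_i\omega_i\Big)\Big[\prod_i\rho^>(\omega_i)-\prod_i\rho^<(\omega_i)\Big]\ln\frac{\prod_i\rho^>(\omega_i)}{\prod_i\rho^<(\omega_i)}\ge0 .$$

The $\delta$-function has removed the terms $\beta\omega_i$. On the other hand, $\phi\,\mathcal C_b=\rho^<\sigma_b^>\,\phi(e^\phi-1)\ge0$ pointwise. The two integrals add up to zero, so $\phi=0$ a.e. This is the relation $\rho^+=\tanh(\beta\omega/2)\rho^-$.

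### 4. Uniqueness

At $\beta=0$ we have $g=a$. Equation (S6) is then a closed Volterra equation with $|a|\le1$, and Gronwall's inequality gives uniqueness.

For $\beta>0$, we use a standard monotonicity argument in imaginary time. Uniqueness for the isolated model in imaginary time was established in Ref. [15].

Let $g_E(x)=\int e^{-\omega x}\rho^>d\omega\in(0,1]$ for $0<x<\beta$, and let $p_n=(2n+1)\pi/\beta$ with $n\geq0$. The fluctuation-dissipation relation gives

$$\int_0^\beta e^{ip_nx}g_E\,dx=2i\hat a(p_n),\qquad\lambda\int_0^\beta e^{ip_nx}g_E^3\,dx=2i\Sigma_J(p_n),$$

where $\Sigma_J$ is the interaction part of $\Sigma$. For two solutions, $\hat a_1-\hat a_2=-\hat a_1\hat a_2(\Sigma_1-\Sigma_2)$, and the bath parts of $\Sigma_1$ and $\Sigma_2$ cancel. Parseval's identity yields

$$\lambda\int_0^\beta(g_{E1}-g_{E2})(g_{E1}^3-g_{E2}^3)\,dx=-\frac8\beta\sum_{n\ge0}\hat a_1\hat a_2\,(\Sigma_1-\Sigma_2)^2\Big|_{p=p_n}.$$

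The left side is nonnegative and the right side is nonpositive. Hence $g_{E1}=g_{E2}$, and the two solutions coincide.

### 5. The isolated model

Results 2 and 3 require the case $\mu=\beta=0$ as a reference. Here $\rho^+=0$, and we write $\rho=\rho^-$ and $\sigma=\lambda\rho^{*3}$. Existence and uniqueness hold as above, and Eq. (S4) gives $\int\omega^2\rho\le\lambda$. Only Sec. SII.2 needs to be replaced.

Let $\rho_M\ne0$ be the restriction of $\rho$ to $[-M,M]$, with Fourier transform $a_M$. Equation (3) implies $\operatorname{Re}\hat a\,\operatorname{Re}\Sigma\le1$. Therefore $(P_y*\rho_M)(P_y*\rho_M^{*3})$ is bounded uniformly in $y\le1$, and it is uniformly $O(\omega^{-4})$ for $|\omega|>4M$. By Plancherel's theorem, $\int a_M^4e^{-2y|t|}dt\le C$.

Letting $y\to0$ gives $a_M\in L^4$, hence $a_M^3\in L^2$. So $\sigma$ has a nonzero absolutely continuous part, and so does $\rho$, because $\rho_{\rm ac}=|\hat a|^2\sigma_{\rm ac}$.

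With $r=\min(\rho_{\rm ac},1)$, the function $r*r$ is continuous and positive at zero. For some $\delta>0$, we thus have

$$\sigma(\omega)\ge c\,\rho\big([\omega-\delta,\omega+\delta]\big).$$

It follows that $\rho_{\rm ac}>0$ a.e. within distance $\delta$ of the support of $\rho$. The support must then be all of $\mathbb R$.

Let $w_j>0$ be the weight of $\rho$ in $[j\delta/2,(j+1)\delta/2]$. Near this interval $\sigma\ge cw_j$, so on it $\rho$ has a density bounded by $C/w_j$. Consequently,

$$\int\rho^{3/2}d\omega\le C\sum_jw_j^{1/2}\le C\Big[\sum_j(1+j^2)w_j\Big]^{1/2}<\infty .$$

By Hausdorff-Young, $s=\lambda a^3\in L^1$. Then $\sigma$ is continuous and strictly positive, so $p+\Sigma$ has no zero in $\operatorname{Re}p\ge0$. As before, $a$ is integrable and Lipschitz.

## SIII. Late-time decay

In this appendix, we complete the proof of Result 1. Differentiating $\hat a=1/(p+\mu+\hat s)$ with respect to $p$ gives the identity

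$$t\,a(t)=(a*a)(t)-\big(a*a*(ts)\big)(t).\tag{S7}$$

To close it, we need to control $g$ in terms of $a$. At $\beta=0$ they are equal. For $\beta>0$, extend $a$ evenly and use $\int_0^\infty\sin(\omega u)\,du/\sinh(\pi u/\beta)=(\beta/2)\tanh(\beta\omega/2)$ to obtain

$$g(t)=a(t)-i\int_0^\infty du\,\frac{a(t-u)-a(t+u)}{\beta\sinh(\pi u/\beta)} .$$

The numerator is bounded both by $Cu$ and by $|a(t-u)|+|a(t+u)|$. Taking the geometric mean of these bounds,

$$|g(t)|\le|a(t)|+C\int_0^\infty du\,\frac{u^{1/2}\big(|a(t-u)|+|a(t+u)|\big)^{1/2}}{\sinh(\pi u/\beta)}.\tag{S8}$$

### 1. Algebraic tail

Let $m(t)=\sup_{u\ge t}|a(u)|$. It tends to zero because $a$ is integrable and Lipschitz. Splitting the integral in Eq. (S8) at $u=t/2$ gives $|g(t)|\le Cm(t/2)^{1/2}+Ce^{-ct}$. For $t\geq1$, therefore,

$$|s(t)|\le Cm(t/2)^{3/2}+Ct^{-1-\nu}.$$

In each convolution in Eq. (S7), at least one argument is no smaller than $t/3$. This gives

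$$|a(t)|\le\frac{2\|a\|_1}{t}\Big(1+\int_0^tu|s(u)|\,du\Big)m(t/3)+\|a\|_1^2\sup_{u\ge t/3}|s(u)| .$$

The coefficient of $m(t/3)$ tends to zero, since $s\in L^1$. For all sufficiently large $t$, we conclude that

$$m(t)\le\tfrac12\,6^{-1-\nu}\,m(t/6)+Ct^{-1-\nu}.$$

Iteration shows that $m(t)=O(t^{-1-\nu})$. Hence $|g|^3=O(t^{-3(1+\nu)/2})$, and by Eq. (S2), $s(t)=-ht^{-1-\nu}+o(t^{-1-\nu})$. The interactions thus contribute nothing to the leading tail of the kernel.

We now return to Eq. (S7). The function $a*a$ is $O(t^{-1-\nu})$ and has integral $\hat a(0)^2$. Split the convolution $\int_0^t(a*a)(u)\,(t-u)s(t-u)\,du$ at $u=t/2$:

- By dominated convergence, the part $u<t/2$ equals $-h\,\hat a(0)^2t^{-\nu}+o(t^{-\nu})$.
- The part $u>t/2$ is at most $Ct^{-1-\nu}\int_0^tu|s|\,du=o(t^{-\nu})$.

Thus $a(t)=h\,[\pi\rho^-(0)]^2t^{-1-\nu}+o(t^{-1-\nu})$, which proves Eqs. (5) and (6).

### 2. Exponential decay

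Suppose that $\nu$ is even, or that $\mu=\beta=0$. Then $\mu k=O(e^{-\Lambda t})$, and the preceding iteration gives $m(t)=O(t^{-2})$. For $T>0$, define

$$W(t)=(1+t)^2e^{\gamma\min(t,T)},\qquad\|f\|_W=\sup_{t\geq0}W|f|,\qquad Y(\gamma)=\|a\|_W .$$

The function $Y$ is finite and continuous, and $Y_0=Y(0)$ does not depend on $T$. Also, $\|f_1*f_2\|_W\le C\|f_1\|_W\|f_2\|_W$ with $C$ independent of $\gamma$ and $T$.

Take $0\le\gamma\le\min(\Lambda/2,\pi/\beta)$. Inserting $|a(t\pm u)|\le Y(1+u)^2e^{\gamma u}/W(t)$ into Eq. (S8) gives $|g|\le C(Y/W)^{1/2}$. Since $W^{1/2}\ge t$, it follows that $\|ts\|_W\le C(1+Y^{3/2})$. Using Eq. (S7) for $t\ge t_0$, we find for every $t_0>0$

$$Y\le e^{\gamma t_0}Y_0+\frac{C}{t_0}Y^2(1+Y^{3/2}).$$

Choose $t_0$ so that the last term is below $Y_0$ when $Y=4Y_0$. If in addition $\gamma\le1/t_0$, the value $Y=4Y_0$ is impossible, because $e+1<4$. By continuity, $Y<4Y_0$ for all such $\gamma$. Letting $T\to\infty$ proves exponential decay.

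## SIV. Pre-relaxation regime

In this appendix, we prove Result 2. Let $K$ be the difference between the bath kernels at $\eta$ and at $\eta=0$. By Eq. (S1), $K$ consists of a $\delta$-function of weight at most $\eta$ at $t=0$ and a function bounded by $C\eta(1+t)^{-1-\nu}$. For $t\ge1$,

$$K(t)=-ht^{-1-\nu}+O(\eta t^{-3-\nu}),\qquad c\eta\le|h|\le C\eta .$$

Subtracting the two Dyson equations, we find that $d=a-a_0$ satisfies

$$d=-a*a_0*\big[K+\lambda(a^3-a_0^3)\big].\tag{S9}$$

Define $\|f\|_T=\sup_{t\le T}(1+t)^{1+\nu}|f(t)|$. Convolution is bounded in this norm, uniformly in $T$, and $\|a_0\|_T\le C$ by Sec. SIII.2. Since $|a|,|a_0|\le1$, Gronwall's inequality gives $\|d\|_{T_0}\le C_{T_0}\eta$ for any fixed $T_0$.

As long as $\|d\|_T\le1$, we have $|a^3-a_0^3|\le C(1+t)^{-2-2\nu}|d|$ on $[0,T]$. Equation (S9) then implies

$$\|d\|_T\le C\eta+C\|d\|_{T_0}+CT_0^{-2}\|d\|_T .$$

Fix $T_0$ with $CT_0^{-2}\le1/2$. Then $\|d\|_T\le C'\eta$, which is below one for small $\eta$. By continuity in $T$, this bound holds for all $T$.

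The bracket in Eq. (S9) is therefore $-ht^{-1-\nu}+O(\eta t^{-3-\nu})$ for $t\geq1$. Replacing $a*a_0$ by $a_0*a_0$ produces an error $O(\eta^2t^{-1-\nu})$. Because $a_0*a_0$ decays exponentially,

$$d(t)=h\,\hat a_0(0)^2\,t^{-1-\nu}+O(\eta t^{-2-\nu})+O(\eta^2t^{-1-\nu}).$$

Since $\hat a(0)=\hat a_0(0)+O(\eta)$ and $\hat a_0(0)>0$, this is Eq. (7).

To obtain Eq. (8), first take $\Delta'<\Delta$. For all $t\ge\ln(1/\eta)/\Delta'$, the term $a_0(t)$ is uniformly negligible compared with $\eta t^{-1-\nu}$ as $\eta\to0$. Hence $t_*\le\ln(1/\eta)/\Delta'$ for small $\eta$.

Conversely, if $\Delta<\Delta''<\Delta'''$, there are times $t_n\to\infty$ with $|a_0(t_n)|\ge e^{-\Delta''t_n}$. For $\eta_n=e^{-\Delta'''t_n}$, the first term of Eq. (7) dominates at $t_n$. Hence $t_*\ge\ln(1/\eta_n)/\Delta'''$. Letting $\Delta'$ and $\Delta'''$ approach $\Delta$ proves Eq. (8).

## SV. Strong-dissipation limit

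In this appendix, we prove Result 3. At $\beta=0$, we have $1/\hat a=B+\lambda\widehat{a^3}$ with $\operatorname{Re}\widehat{a^3}\ge0$. Uniformly in $J$, therefore,

$$\pi\rho^-(\omega)\le|\hat a(i\omega)|\le\frac1{\mu D(\omega)}.\tag{S10}$$

Set $b_\tau(p)=B(p/\tau)/B(1/\tau)$. By Eq. (S3), $b_\tau(p)\to p^\alpha$ as $\tau\to\infty$, uniformly on compact subsets of $\operatorname{Re}p\ge0$.

The ratio $|B(p)|/B(|p|)$ is bounded above and below. Using Eq. (S3) and $B\simeq p$ at infinity, we obtain for any $\theta<\alpha$ and all $\tau\geq1$

$$|b_\tau(p)|\ge c|p|^\theta,\qquad|p|\ge1.\tag{S11}$$

### 1. The range $\nu<2/3$

Here $D^{-3/2}$ is locally integrable. Equation (S10) and the sum rule bound $\rho^-$ in $L^{3/2}$, so $\|a\|_3\le C$ and $|\lambda\widehat{a^3}|\le C\lambda$.

Hence $\hat a(i\omega)\to1/B(i\omega)$ pointwise, under the bound $C\min(|\omega|^{-\nu},|\omega|^{-1})$. By dominated convergence, $\rho^-\to\rho_{\rm f}=\pi^{-1}\operatorname{Re}(1/B)$ in $L^{3/2}$, and so $a\to a_{\rm f}$ in $L^3$. In particular, $I=\pi\rho_{\rm f}^{*3}(0)$ is finite and positive, and $\widehat{a^3}(p/\tau)\to I$ locally uniformly as $\tau\to\infty$.

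Choosing $\kappa\tau^{-\nu}=\lambda I$ gives Eq. (10) with $\Phi_\nu=1/(1+p^\nu)$.

### 2. The limit equation for $\nu>2/3$

Let $\tau$ be the largest solution of

$$\lambda=\tau^2B(1/\tau)^4.\tag{S12}$$

The right side tends to zero as $\tau\to\infty$, so $\tau$ exists for small $J$ and diverges as $J\to0$. The rescaled function $f_J(x)=\tau B(1/\tau)\,a(\tau x)$ obeys

$$1/\hat f_J=b_\tau+\widehat{f_J^3},\qquad\hat f_J(p)=B(1/\tau)\,\hat a(p/\tau).\tag{S13}$$

We first construct a solution $f\in L^3$ of Eq. (11) for which

$$|p^\alpha+\widehat{f^3}(p)|\ge c(1+|p|)^\alpha,\qquad\operatorname{Re}p\ge0.\tag{S14}$$

For $\alpha=1$, we take the isolated model of Sec. SII.5 with $\lambda=1$.

For $\alpha=\nu<1$, note that $f_J$ is the Fourier transform of $R_J(u)=B(1/\tau)\rho^-(u/\tau)$. Equation (S10) and the sum rule give

$$R_J(u)\le C|u|^{-\nu}\quad(|u|\le\tau),\qquad\int_{|u|>\tau}R_J^{3/2}\,du\le C\tau^{1-3\nu/2}\to0 .$$

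Along a subsequence, $R_J$ converges weakly on bounded intervals to a function $0\le R\le C|u|^{-\nu}$. Let $f$ be the Fourier transform of $R$.

The part of $f_J$ coming from $|u|\le M$ converges pointwise and boundedly. The remaining part has $L^3$ norm at most $CM^{2/3-\nu}+o(1)$. Thus $f_J\to f$ in $L^3_{\rm loc}$, with a uniform bound in $L^\infty+L^3$. We may then pass to the limit in Eq. (S13) for $\operatorname{Re}p>0$, which gives Eq. (11).

Positivity also passes to the limit: for $p=y+iu$,

$$\operatorname{Re}\widehat{f^3}\ge\pi P_y*\big(R\,\mathbb 1_{[-1,1]}\big)^{*3}\ge0 .$$

Since $\operatorname{Re}p^\nu\ge\cos(\pi\nu/2)|p|^\nu$, the boundary values of Eq. (11) show that $R>0$ a.e. As in Sec. SII.2, the triple convolution is then bounded below near $u=0$. Hence $\operatorname{Re}(p^\nu+\widehat{f^3})\ge c(1+|p|)^\nu$. This implies $R\le C(1+|u|)^{-\nu}$, so $R\in L^{3/2}$ and $f\in L^3$. Equation (S14) follows.

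### 3. Convergence for $\nu>2/3$

It remains to prove convergence up to the imaginary axis. We subdivide time into intervals on which $f$ is small, a device familiar from stability theory for dispersive equations [16].

Fix $2/3<\theta<\alpha$ and put $Q_J=b_\tau+\widehat{f^3}$. Combining Eq. (S11) at large $|p|$ with Eq. (S14) on compact sets gives, for small $J$,

$$|Q_J(p)|\ge c_0(1+|p|)^\theta .$$

By dominated convergence, $1/Q_J\to\hat f$ in $L^{3/2}$ on the imaginary axis.

Let $e_T=(f_J^3-f^3)\mathbb 1_{[0,T]}$, and suppose that $\|e_T\|_1\le c_0/2$. Then $\hat F=1/(Q_J+\hat e_T)$ is holomorphic and bounded by $C(1+|p|)^{-\theta}$. It is therefore the Laplace transform of a function $F\in L^2\cap L^3$.

By Eq. (S13), $F-f_J=F*f_J*[(f_J^3-f^3)\mathbb 1_{(T,\infty)}]$, so $F=f_J$ on $[0,T]$. Also, $|\hat F-1/Q_J|\le2\|e_T\|_1/|Q_J|^2$. Hausdorff-Young now gives

$$n(T)\equiv\|f_J-f\|_{L^3(0,T)}\le o(1)+C_0\|e_T\|_1,\tag{S15}$$

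where $o(1)$ refers to $J\to0$ and is independent of $T$.

Choose $\delta>0$ with $12C_0\delta^2\le1/2$ and $12\delta^3\le c_0/4$. Divide $[0,\infty)$ into finitely many intervals $[T_j,T_{j+1})$ on each of which the $L^3$ norm of $f$ is at most $\delta$.

Assume that $n(T_j)=o(1)$, which is trivial for $T_0=0$. For $T$ in the $j$th interval, and as long as $n(T)\le\delta$, Hölder's inequality gives

$$\|e_T\|_1\le o(1)+12\delta^2n(T)\le c_0/2 .$$

Equation (S15) then yields $n(T)=o(1)$, uniformly in $T$. By continuity, $n$ never reaches $\delta$ on this interval. Induction over $j$ proves that $f_J\to f$ in $L^3(0,\infty)$.

Hence $\widehat{f_J^3}\to\widehat{f^3}$ uniformly on $\operatorname{Re}p\ge0$, and Eq. (10) follows from Eqs. (S13) and (S14). This argument used only that $f\in L^3$ satisfies Eqs. (11) and (S14). The limit is therefore unique and depends only on $\alpha$.

Evaluating Eq. (10) at $p=0$ gives $1/\rho^-(0)\simeq\pi B(1/\tau)/\Phi_\nu(0)$. Together with Eqs. (S3) and (S12), this gives the remaining entries of Table II.
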